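\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bd}[1]{d^{\langle #1 \rangle}}
\newcommand{\altr}[1]{\mathbb{R}^{#1}_{\rm alt}}

\begin{document}

\title[A short proof of the sign non-reversal test for total positivity]
{A short proof of the sign non-reversal characterization of totally
positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A real matrix is $TP_k$ when each of its minors with at most $k$ rows is
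positive. Choudhury--Kannan--Khare [\textit{Bull.\ London Math.\ Soc.}
2021] showed that this can be tested by sign non-reversal on contiguous
submatrices. Their proof, and the shorter argument of Choudhury
[\textit{Bull.\ London Math.\ Soc.} 2022], reach the non-contiguous
minors by quoting the Fekete--Schoenberg theorem. We give a
self-contained proof, about a page long, which needs neither that theorem
nor the determinantal identity behind it. The key step is that a smallest
non-positive minor, chosen with its rows and columns as close together as
possible, cannot skip a row: inserting the row would produce a tighter
submatrix that reverses the signs of a vector. The Fekete--Schoenberg
theorem is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $k \geq 1$ be an integer. One calls a real matrix \textit{totally
positive of order $k$}, or $TP_k$, when each of its minors of size at
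most $k$ is positive. Allowing these minors to vanish gives the
\textit{totally non-negative} matrices of order $k$, or $TN_k$ matrices.
The way such matrices act on the signs of vectors has been studied since
the work of Schoenberg~\cite{S30} and Gantmacher--Krein~\cite{GK50} on
variation diminution; see the monographs~\cite{K68,pinkus}.

Sign non-reversal also has a history outside total positivity.
Fiedler--Pt\'ak~\cite{FP62} in 1962, and Gale--Nikaido~\cite{GN65} in
1965, used it to characterize the square matrices whose principal minors
are positive. In 2020, Choudhury--Kannan--Khare~\cite{CKK21} found that
it characterizes $TP_k$ matrices as well, even when imposed only on
contiguous submatrices and on very few vectors. The purpose of this note
is to simplify the proof of their theorem. We adopt their notation.

\begin{defn}
Let $r \geq 1$, $B \in \mathbb{R}^{r \times r}$ and $S \subseteq
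\mathbb{R}^r$.
\begin{enumerate}
\item Write $\langle r \rangle := \{1, \dots, r\}$ and $\bd{r} := (1, -1,
\dots, (-1)^{r-1})^T$. The standard basis of $\mathbb{R}^r$ is $e^1,
\dots, e^r$. The set $\altr{r}$ consists of the vectors whose coordinates
are nonzero and alternate in sign.

\item We say that $B$ \textit{reverses} $x \in \mathbb{R}^r$ if $x \neq
0$ and $x_i (Bx)_i \leq 0$ for all $i$. It \textit{strictly reverses} $x$
if in addition $x_i (Bx)_i < 0$ whenever $x_i \neq 0$.

\item If $B$ reverses no vector in $S$, it has the \textit{sign
non-reversal property} on $S$. If it strictly reverses no vector in $S$,
it has the \textit{non-strict sign non-reversal property} on $S$.

\item Let $\adj(B)$ be the adjugate of $B$, with $\adj(B) = (1)$ for
$r=1$, and put
\[
z^B := \det(B) \adj(B) \bd{r}.
\]

\item For any matrix $A$, the submatrix with row set $I$ and column set
$J$ is written $A_{I \times J}$. It is \textit{contiguous} if $I$ and $J$
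are intervals of integers.
\end{enumerate}
\end{defn}

Here is the main theorem of~\cite{CKK21}.

\begin{utheorem}[Choudhury--Kannan--Khare]\label{Ttp}
For integers $m,n \geq k \geq 1$ and $A \in \mathbb{R}^{m \times n}$,
each of the following conditions implies the others.
\begin{enumerate}
\item $A$ is $TP_k$.
\item For $r \in \langle k \rangle$, all $r \times r$ submatrices of $A$
have the sign non-reversal property on $\mathbb{R}^r$.
\item For $r \in \langle k \rangle$, all contiguous $r \times r$
submatrices of $A$ have the sign non-reversal property on $\altr{r}$.
\item For $r \in \langle k \rangle$, each contiguous $r \times r$
submatrix $B$ of $A$ satisfies:
(i)~the kernel of $B$ does not meet $\altr{r}$; and
(ii)~$B$ has the non-strict sign non-reversal property on $\{ z^B \}$.
\end{enumerate}
\end{utheorem}

The difficulty is that (3) and (4) concern only contiguous submatrices,
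while (1) concerns all of them. In~\cite{CKK21} this gap is crossed by
quoting a classical result.

\begin{theorem}[Fekete~\cite{FP12}, Schoenberg~\cite{S55}]\label{Tfekete}
If the contiguous minors of size at most $k$ of a real matrix are
positive, then the matrix is $TP_k$.
\end{theorem}

The contiguous minors are then handled by induction on their size. They
are first shown to be nonzero, using an auxiliary totally positive matrix
obtained by merging columns, and then to be positive.
Choudhury~\cite[Theorem~C]{C22} later gave a variant of~(4) whose test
vector is the first column of $\adj(B)$. His argument avoids the
auxiliary matrix and is the simplest that we know of, but it too depends
on Theorem~\ref{Tfekete}.

Most of the remaining work lies in that citation. The textbook proof of
Theorem~\ref{Tfekete} (see Chapter~2 of~\cite{K68} or of~\cite{pinkus})
needs a three-term identity among six minors of two consecutive sizes. It
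applies this identity in an induction on the gaps in the index sets,
nested inside an induction on size. Moreover, any proof of
Theorem~\ref{Ttp} must do this work in some form, because
Theorem~\ref{Tfekete} follows from it at once. (By induction on $k$, the
contiguous square submatrices of size at most $k$ have all minors
positive. Apply $(1) \implies (3)$ to each of them, and then $(3)
\implies (1)$ to the whole matrix.)

Our observation is that the easy direction of Theorem~\ref{Ttp} already
does this work. The lemma that gives $(1) \implies (2)$ also shows, in a
few lines, that a minimal counterexample to~(1) is contiguous. A
comparison of two adjacent signs then replaces the three-term identity,
and one extremal choice replaces the inductions in the proofs of both
theorems. Beyond the most basic properties of determinants, such as
multilinearity, we use only the formula $B \adj(B) = \det(B)\,
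\mathrm{Id}$.

For completeness we also treat the non-strict counterpart
\cite[Theorem~C]{CKK21}, since it follows from the same formulas.

\begin{utheorem}[Choudhury--Kannan--Khare]\label{Ttn}
For integers $m,n \geq k \geq 1$ and $A \in \mathbb{R}^{m \times n}$,
each of the following conditions implies the others. In (2)--(4), $B$
ranges over all $r \times r$ submatrices of $A$ with $r \in \langle k
\rangle$.
\begin{enumerate}
\item $A$ is $TN_k$.
\item Each $B$ has the non-strict sign non-reversal property on
$\mathbb{R}^r$.
\item Each $B$ has the non-strict sign non-reversal property on
$\altr{r}$.
\item Each $B$ has the non-strict sign non-reversal property on $\{ z^B
\}$.
\end{enumerate}
\end{utheorem}

\begin{rem}
Several ingredients below are known. Lemma~\ref{Lreverse} is one half of
the theorem of~\cite{FP62,GN65}, and we include its standard proof, which
goes back to Fiedler--Pt\'ak. The computation with adjugate test vectors
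comes from~\cite{CKK21,C22}. Measuring a minor by the gaps in its index
sets is part of the classical proof of Theorem~\ref{Tfekete}. Applying
$r+1$ rows to a vector of cofactors, so that only two coordinates
survive, is a device from the theory of variation diminution; for
instance, Choudhury--Yadav~\cite[proof of Theorem~A]{CY23}, extending a
result of~\cite{GK50}, use it to compare two minors of a variation
diminishing matrix. What we have not found elsewhere is the proof of
Lemma~\ref{Lcontig}, which deduces contiguity from sign non-reversal.
\end{rem}

\section{The proofs}

\subsection{Sign non-reversal and total positivity}

Two lemmas prepare the proof of Theorem~\ref{Ttp}. The first will serve
in both directions of the equivalence.

\begin{lemma}[\cite{FP62,GN65}]\label{Lreverse}
If $B \in \mathbb{R}^{r \times r}$ reverses a vector $x$, then $B$ has a
non-positive principal minor.
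\end{lemma}

\begin{proof}
Passing to the principal submatrix indexed by the support of $x$, we may
assume that no $x_i$ is zero. Put $t_i := -(Bx)_i / x_i \geq 0$. Then $B
+ \diag(t_1, \dots, t_r)$ annihilates $x$, so multilinearity in the
columns gives
\begin{equation}\label{Eexpand}
0 = \det \bigl( B + \diag(t_1, \dots, t_r) \bigr)
= \sum_{S \subseteq \langle r \rangle} \det (B_{S \times S})
\prod_{i \notin S} t_i,
\end{equation}
where the empty minor is $1$. If all principal minors were positive, the
sum would be at least $\det B > 0$.
\end{proof}

\begin{defn}
The \textit{spread} of $A_{I \times J}$ is $(\max I - \min I) + (\max J -
\min J)$. Among the square submatrices of $A$ with non-positive
determinant, take those of least size, and among these, those of least
spread. We call them \textit{critical}.
\end{defn}

If $B$ is critical of size $r$, then all minors of $A$ of size less than
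$r$ are positive. In particular,
\begin{equation}\label{Echecker}
(-1)^{i+j} \adj(B)_{ij} > 0, \qquad i,j \in \langle r \rangle.
\end{equation}

\begin{lemma}\label{Lcontig}
Every critical submatrix $B$ of a real matrix $A$ is contiguous.
\end{lemma}

\begin{proof}
Transposition preserves minors and spreads, so it is enough to show that
the row indices $i_1 < \cdots < i_r$ of $B$ are consecutive. Suppose
instead that $i_p < l < i_{p+1}$ for some integers $p,l$. Put $\delta :=
\det B \leq 0$ and $x := \adj(B) e^1$. Then $Bx = \delta e^1$, and
by~\eqref{Echecker}, $x \in \altr{r}$ with $x_1 > 0$.

Let $M$ be the $(r+1) \times r$ submatrix of $A$ obtained by inserting
row $l$ into $B$. Then
\[
Mx = (\delta, 0, \dots, 0, t, 0, \dots, 0)^T
\]
for some $t \in \mathbb{R}$, which stands in position $p+1 \in \{2,
\dots, r\}$. Delete the first row of $M$ to get $B'$, and the last row of
$M$ to get $B''$. Since $i_1 < l < i_r$, both have smaller spread than
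$B$. Also,
\[
B'x = t e^p, \qquad B''x = \delta e^1 + t e^{p+1}.
\]
As $x_p$ and $x_{p+1}$ have opposite signs, either $t x_p \leq 0$ or $t
x_{p+1} \leq 0$. In the first case $B'$ reverses $x$. In the second case
$B''$ does, because $\delta x_1 \leq 0$. By Lemma~\ref{Lreverse}, one of
$B', B''$ has a non-positive principal minor. This minor must be the full
determinant, as all smaller minors of $A$ are positive. That contradicts
the minimality of the spread of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttp}]
Lemma~\ref{Lreverse} gives $(1) \implies (2)$. Next, (2) implies both (3)
and (4), since a failure of (3), (4)(i) or (4)(ii) exhibits a reversed
vector.

Now suppose (1) fails; we show that (3) and (4) fail too. There is a
critical submatrix $B$ of some size $r \leq k$, and it is contiguous by
Lemma~\ref{Lcontig}. Put $\delta := \det B \leq 0$ and $v := \adj(B)
\bd{r}$. By~\eqref{Echecker}, $(-1)^{i-1} v_i > 0$ for all $i$, so $v \in
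\altr{r}$. Since $Bv = \delta \bd{r}$ and $z^B = \delta v$, we have
\begin{equation}\label{Etest}
v_i (Bv)_i = \delta |v_i|, \qquad z^B_i (B z^B)_i = \delta^3 |v_i|,
\qquad i \in \langle r \rangle.
\end{equation}
Hence $B$ reverses $v$, and (3) fails. If $\delta = 0$, then $Bv = 0$ and
(4)(i) fails. If $\delta < 0$, then $B$ strictly reverses $z^B$ and
(4)(ii) fails.
\end{proof}

\begin{rem}
Two more results have been proved along the way. By Lemma~\ref{Lcontig},
a matrix that is not $TP_k$ has a contiguous critical submatrix $B$ of
size at most $k$. Since $\det B \leq 0$, this gives
Theorem~\ref{Tfekete}. Since $B$ reverses $\adj(B) e^1$, it also gives
Choudhury's test~\cite[Theorem~C]{C22}: in Theorem~\ref{Ttp}(3), it is
enough to test each contiguous submatrix at the first column of its
adjugate.
\end{rem}

\begin{rem}
To compare with the classical route, note that $t = (-1)^{p-1} \det B'$
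in the proof of Lemma~\ref{Lcontig}. Substituting this into $B''x =
\delta e^1 + t e^{p+1}$ and multiplying by $\adj(B'')$ recovers the
three-term identity mentioned in the introduction. The proof above avoids
this computation because it works whatever the value of $t$ is.
\end{rem}

\subsection{Non-strict sign non-reversal and total non-negativity}

In~\cite{CKK21}, the implication $(1) \implies (2)$ of Theorem~\ref{Ttn}
is obtained from Whitney's density theorem~\cite{Whitney} by a limiting
argument. It is also a case of the Fiedler--Pt\'ak
characterization~\cite{FP66} of matrices with non-negative principal
minors, and can be read off from~\eqref{Eexpand}. For the converse we
follow~\cite{CKK21}.

\begin{proof}[Proof of Theorem~\ref{Ttn}]
Assume (1), and suppose that some $B$ strictly reverses a vector. In the
proof of Lemma~\ref{Lreverse}, every $t_i$ is then positive. So all terms
of the sum in~\eqref{Eexpand} are non-negative and the term with $S =
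\emptyset$ is positive, a contradiction. This proves (2), of which (3)
and (4) are special cases.

If (1) fails, choose a square submatrix $B$ of least size $r \leq k$ with
$\delta := \det B < 0$. Then $(-1)^{i+j} \adj(B)_{ij} \geq 0$ for all
$i,j$, and the invertible matrix $\adj(B)$ has no zero row. Hence $v :=
\adj(B) \bd{r}$ again satisfies $(-1)^{i-1} v_i > 0$ for all $i$,
and~\eqref{Etest} holds. Thus $B$ strictly reverses both $v \in \altr{r}$
and $z^B$, so (3) and (4) fail.
\end{proof}

\end{document}
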